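\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{lem}{LEMMA}[section]
\newtheorem{theo}[lem]{THEOREM}
\newtheorem{hyp}[lem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\A{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\cL{{\mathcal L}}
\newcommand\bP{{\mathbf P}}
\newcommand\bE{{\mathbf E}}
\def\Ly{{\rm Lyap}}

\begin{document}
\title{\bf Transverse Exponents and Cylinder Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the statistics of typical orbits for skew product maps of the cylinder whose preimages cross from one boundary to the other, assuming neither a Schwarzian condition nor partial hyperbolicity. When both transverse exponents vanish, the rescaled orbits converge to a skew Brownian motion, and the crossing condition is necessary as well as sufficient for this.
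\end{abstract}

\section{Introduction.}

Bonifant and Milnor \cite{BM}, starting from an example of Kan \cite{Kan}, studied maps $F(x,y)=(kx,f_x(y))$ of the cylinder $(\R/\Z)\times[0,1]$ in which the interval diffeomorphisms $f_x$ have Schwarzian derivative of constant sign. Negative sign led to intermingled basins, and positive sign to an asymptotic measure. For zero Schwarzian, where the $f_x$ are translations in a suitable coordinate, they found orbits with no asymptotic distribution. They proved this when the translation is a step function of $x$, and conjectured it in general.

This paper treats nonlinear fiber maps with no condition on the Schwarzian. We assume instead that the preimages of each interior point accumulate on both boundary circles, and that a circle with zero exponent is nondegenerate. The signs of the two transverse Lyapunov exponents then decide the behavior of almost every orbit:
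\begin{center}
\begin{tabular}{cll}
$(-,-)$ & convergence to one circle or the other, with intermingled basins & \S3\\
$(-,0)$, $(-,+)$ & convergence to the circle with negative exponent & \S3\\
$(+,+)$ & one asymptotic measure, carried by the interior & \S4\\
$(0,+)$ & one asymptotic measure, carried by the neutral circle & \S4\\
$(0,0)$ & no asymptotic measure; a skew Brownian scaling limit & \S5
\end{tabular}
\end{center}
The main result is Theorem \ref{main}, on the last case. It shows that the time spent near each boundary obeys Lamperti's generalized arcsine law with some parameter $0<\theta<1$. Translations always give the classical value $\theta=1/2$, whereas every $\theta$ occurs for some $C^\infty$ map.

The closest earlier work is that of Barrientos and Chavez \cite{BC}, who proved the conjecture of \cite{BM}. Their general criteria take a weak arcsine law and an ergodicity property as hypotheses. They verify these for systems built from random walks or from a flow on the fiber, which include the examples of Crovisier, Yang and Zhang \cite{CYZ}. Here the limit law is proved for general fiber maps. For partially hyperbolic skew products with circle fibers, Costa and Poletti \cite{CP} show that the limit measures of a typical orbit lie in a segment. In our setting we show exactly which signs of the exponents make the orbit fill such a segment, and we find the limiting distribution on it. Homburg and Rabodonandrianandraina \cite{HR} study intermittency for small nonlinear perturbations of translations. For independent random maps, the division into cases by the exponents is due to Gharaei and Homburg \cite{GH}; see also Gordenko \cite{Go}. The case $(-,-)$ is known for partially hyperbolic maps of Kan's type \cite[\S11.1]{BDV}.

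Our method is to study a random backward orbit, which is a Markov chain, and to return to forward orbits by monotonicity. This is a form of Siegmund's duality \cite{Si}, and it is used for independent random homeomorphisms in \cite{DKNP,Go}. Skew Brownian limits are familiar for locally perturbed random walks \cite{HS,IP,DG,PV}. The difficulty here is that the chain has no evident renewal structure, and that the fiber maps may expand more strongly than the base. We overcome it with a comparison lemma for backward orbits. That lemma and the estimates near the boundary are proved in two appendices.

\section{Preliminaries.}

We replace a point of the circle by its sequence of base $k$ digits, where $k\ge2$. Thus let $\Omega=\{0,\dots,k-1\}^{\mathbb N}$, with shift $T$ and uniform Bernoulli measure $\lambda$. Put $d(x,x')=k^{-n}$ if $x$ and $x'$ have exactly $n$ initial digits in common. Let $I=[0,1]$ and
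$$F(x,y)=(Tx,f_x(y)),\qquad (x,y)\in\Omega\times I,$$
where each $f_x$ is a diffeomorphism of $I$ fixing $0$ and $1$, and where for some $0<\beta\le1$
$$|f'_x(y)-f'_{x'}(y')|\le C\,\big(d(x,x')+|y-y'|\big)^\beta .$$
This includes every $C^{1+\beta}$ cylinder map of the form above, and also the step functions of \cite[\S6]{BM}. Our conclusions descend to the circle by the digit expansion. The letter $C$ denotes constants which may change from line to line.

For $\iota=0,1$, let $\A_\iota=\Omega\times\{\iota\}$, let $\B_\iota$ be the set of points whose orbits converge to $\A_\iota$, and put
$$q_\iota(x)=\log f'_x(\iota),\qquad \Ly(\A_\iota)=\int q_\iota\,d\lambda .$$
Call $\A_\iota$ \emph{neutral} if $\Ly(\A_\iota)=0$. {\it We assume throughout that a neutral boundary is nondegenerate: it contains a periodic orbit along which the sum of $q_\iota$ is not zero.} This guarantees (see Appendix B) that
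$$\kappa_\iota^2=\lim_{n\to\infty}\frac1n\int\Big(\sum_{j<n}q_\iota\circ T^j\Big)^2d\lambda\;>\;0 .$$

\begin{hyp}[Crossing]\label{cross}
The iterated preimages of every point of $\Omega\times(0,1)$ accumulate on both $\A_0$ and $\A_1$.
\end{hyp}

{\bf The height.} As in \cite{BM}, we use the coordinate $t=\log\big(y/(1-y)\big)$, which we call the \emph{height}. Write $F^n(x,t)=(T^nx,\varphi^n_x(t))$, $\varphi_x=\varphi_x^1$ and $g_x=\varphi_x^{-1}$. The quotients $a=f_x(y)/y$ and $b=(1-f_x(y))/(1-y)$ are averages of $f_x'$, so they are positive and $\beta$-H\"older on $\Omega\times I$. Since $\varphi_x(t)-t=\log(a/b)$ and $\varphi_x'(t)=f'_x(y)/(ab)$, there is a constant $J$ such that
\begin{equation}\label{e1}
|\varphi_x(t)-t|\le J,\qquad |\varphi_x(t)-\varphi_{x'}(t)|\le Cd(x,x')^\beta,\qquad |\log\varphi_x'(t)|\le Ce^{-\beta|t|},
\end{equation}
\begin{equation}\label{e2}
\varphi_x(t)-t=\begin{cases}\phantom{-}q_0(x)+O(e^{-\beta|t|}),&t\le0,\\ -q_1(x)+O(e^{-\beta|t|}),&t\ge0.\end{cases}
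\end{equation}
The same estimates hold for $g_x$, with the signs of the $q_\iota$ reversed. The function $\log\varphi'$ extends continuously to $\Omega\times I$, vanishing on the boundary. When both boundaries are neutral, we also use the normalized height
$$U(t)=t/\kappa_1\quad(t\ge0),\qquad U(t)=t/\kappa_0\quad(t\le0).$$

{\bf The backward walk.} A point $z=(X_0,S_0)$ and a sequence of digits $j_1,j_2,\dots$ determine a backward orbit $Z_n=(X_n,S_n)$, where
$$X_n=j_nX_{n-1},\qquad S_n=g_{X_n}(S_{n-1}).$$
If the digits are independent and uniform, this is a Markov chain, the \emph{backward walk}. We write $\bP_z$ and $\bE_z$ for its law and expectation, and $Qh(z)=\bE_zh(Z_1)$. If $X_0$ has law $\lambda$, then $(X_n,\dots,X_0)$ has the law of $(x,Tx,\dots,T^nx)$. Hence
\begin{equation}\label{dual}
\lambda\{x:\varphi^n_x(t)>a\}=\int\bP_{(x,a)}(S_n<t)\,d\lambda(x).
\end{equation}
By compactness, Hypothesis \ref{cross} has the following uniform version. {\it Given $R$ and $R'$ there is an $\ell$ such that, from any height in $[-R,R]$, the walk passes above $R'$ within $\ell$ steps with probability at least $k^{-\ell}$; and likewise below $-R'$.}

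\begin{lem}\label{crit}
Suppose that the return map of one periodic fiber moves all interior points down, and that the return map of another moves them all up. Then Hypothesis \ref{cross} holds.
\end{lem}

{\bf Proof.} Let $G$ be the inverse of the first return map, so that $G(t)>t$. Starting from any point, prefix the corresponding periodic word repeatedly. By (\ref{e1}), the heights $s_i$ after $i$ periods satisfy $|s_{i+1}-G(s_i)|\le Ck^{-\beta i}$. They are therefore increasing up to a summable error, and have a limit in $(-\infty,+\infty]$. A finite limit would be fixed by $G$, so the limit is $+\infty$. The other fiber gives $-\infty$.\qed\medskip

In particular, the hypothesis used for intermingled basins in \cite[\S4]{BM} implies ours.\medskip

{\bf Interior measures.} By an \emph{interior measure} we mean an $F$-invariant probability measure on $\Omega\times(0,1)$ which projects to $\lambda$. Its natural extension is a stationary random backward orbit $(X_n,S_n)$. The digits of this orbit are independent, uniform, and independent of $X_0$, although $S_0$ may depend on them. Let $\lambda_\iota$ be the copy of $\lambda$ on $\A_\iota$, and let
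$$e_n(x,y)=\frac1n\sum_{j<n}\delta_{F^j(x,y)}$$
be the empirical measures. If $x$ is generic for $\lambda$, any weak limit of $e_n(x,y)$ is invariant and projects to $\lambda$. Since $\lambda$ is ergodic, {\it such a limit is a convex combination of $\lambda_0$, $\lambda_1$ and possibly an interior measure.}\medskip

We now state the lemmas that are proved in the appendices. Fix $\eta=(\beta\log k)/4$, and call a backward orbit \emph{$A$-regular} if
$$\sum_{j=i+1}^n\log\varphi'_{X_j}(S_j)\le A+\eta n\qquad\text{for all }0\le i\le n.$$

\begin{quote}{\bf LEMMA A.1.} {\it For every $A\ge0$ there is a $K$ with the following property. Let $(X_n,S_n)$ be $A$-regular, and let $(X_n',S_n')$ be a backward orbit with the same digits and with arbitrary $X_0'$. If $S_0'\ge S_0+K$, then $S_n'>S_n$ for all $n$. If $S_0'\le S_0-K$, then $S_n'<S_n$ for all $n$.}\end{quote}

\begin{quote}{\bf LEMMA B.1.} {\it {\rm(a)} If $\Ly(\A_\iota)<0$, then for almost every $x$ the basin $\B_\iota$ contains all points of the fiber that are close enough to $\A_\iota$.

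{\rm(b)} If $\Ly(\A_\iota)>0$ and $R$ is given, then $\A_\iota$ has a neighborhood from every point of which the walk converges to $\A_\iota$ without visiting $[-R,R]$, with probability at least $1/2$.

{\rm(c)} If $\Ly(\A_\iota)>0$, then for almost every $x$ and all $0<y<1$, no limit of $e_n(x,y)$ gives mass to $\A_\iota$.}\end{quote}

\begin{quote}{\bf LEMMA B.2.} {\it Let $\A_1$ be neutral. There are $R_0\ge J$ and $C$ such that, for $R_0\le R\le t\le L$, the walk from $(x,t)$ almost surely leaves the interval $(R,L)$, and the probability $\pi$ that it leaves at the top satisfies
$$|(L-R)\pi-(t-R)|\le C.$$
In particular it almost surely reaches a height $\le R$. The mirror statement holds for $\A_0$. If both boundaries are neutral, there is a function $V$ with
$$V(x,t)=U(t)^2+O(1+|t|),\qquad QV-V=1+O(e^{-\beta|t|/2}).$$}\end{quote}

\begin{quote}{\bf LEMMA B.3.} {\it Assume Hypothesis \ref{cross}, and that at least one exponent is $\ge0$. Then $N_n(R)=\#\{j\le n:|S_j|\le R\}$ satisfies $\bE_zN_n(R)\le C_R\sqrt n$ for all $z$ and all $n\ge1$.}\end{quote}

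\begin{quote}{\bf LEMMA B.4.} {\it Let both boundaries be neutral. Let $t_j$ be the heights either of the backward walk, or of a forward orbit with $t_0$ fixed and $x$ of law $\lambda$. On each bounded interval of $s$, the polygonal paths $(t_{ns}-t_0)/\sqrt n$ are tight and their suprema are bounded in $L^4$, uniformly in $n$ and in the starting point.}\end{quote}

\section{Negative Exponents.}

\begin{theo}\label{neg}
Assume Hypothesis \ref{cross}, and let $\Ly(\A_0)<0$.

{\rm(a)} If $\Ly(\A_1)\ge0$, then $\{x\}\times[0,1)\subset\B_0$ for almost every $x$.

{\rm(b)} If $\Ly(\A_1)<0$, there is a measurable $\sigma:\Omega\to(0,1)$ such that, for almost every $x$, the point $(x,y)$ lies in $\B_0$ when $y<\sigma(x)$ and in $\B_1$ when $y>\sigma(x)$. Each basin meets every nonempty open set in positive measure.
\end{theo}

Following \cite[\S3]{BM}, but using heights, put
$$\sigma_0(x)=\sup\{t:(x,t)\in\B_0\},\qquad\sigma_1(x)=\inf\{t:(x,t)\in\B_1\}.$$
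These measurable functions take values in $[-\infty,\infty]$, and satisfy $\sigma_0\le\sigma_1$ and $\sigma_\iota(Tx)=\varphi_x(\sigma_\iota(x))$.\medskip

{\bf Proof of (a).} By Lemma B.1(a), $\sigma_0>-\infty$ almost everywhere. By ergodicity, $\sigma_0$ is either $+\infty$ almost everywhere or finite almost everywhere. In the second case, start the walk at $(x,\sigma_0(x))$ with $x$ of law $\lambda$. Then $S_n=\sigma_0(X_n)$, so $N_n(R)$ has mean $(n+1)\lambda\{|\sigma_0|\le R\}$. For large $R$ this contradicts Lemma B.3.\qed\medskip

In case (b), both $\sigma_\iota$ are finite almost everywhere by Lemma B.1(a). The next lemma shows that the basins are intermingled.

\begin{lem}\label{unb}
On every nonempty open subset of $\Omega$, the function $\sigma_0$ is essentially unbounded above and $\sigma_1$ is essentially unbounded below.
\end{lem}

{\bf Proof.} Prefixing a word of length $n$ changes $\sigma_\iota$ by at most $nJ$, so it is enough to consider $\Omega$ itself. Choose $a$ with $\lambda\{\sigma_0>a\}>0$, and let $t$ be arbitrary. For each $x$ in this set, some word $\mathbf j$ leads from $(x,a)$ to a preimage above height $t$, and then $\sigma_0(\mathbf jx)>t$. There are only countably many words, so one of them serves for a set of $x$ of positive measure. Thus $\lambda\{\sigma_0>t\}>0$. The same argument applies to $\sigma_1$.\qed

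\begin{lem}\label{gap}
If $\sigma_0<\sigma_1$ almost everywhere, there is an ergodic interior measure $\mu$, carried by $G=\{\sigma_0(x)\le t\le\sigma_1(x)\}$, with $\int\log\varphi'\,d\mu\le0$.
\end{lem}

{\bf Proof.} Put $\gamma=\sigma_1-\sigma_0$. The function $\log(\gamma\circ T/\gamma)$ is bounded by (\ref{e1}). Its Birkhoff averages tend to zero in measure, so its integral is zero. Let $\mu_0$ project to $\lambda$ and be uniformly distributed on each fiber of $G$. By Jensen's inequality,
$$\int\log(\varphi^n_x)'(t)\,d\mu_0\le\int\log(\gamma\circ T^n/\gamma)\,d\lambda=0 .$$
Thus each $\mu_n=\frac1n\sum_{j<n}F^j_*\mu_0$ has $\int\log\varphi'\,d\mu_n\le0$. All the $\mu_n$ are carried by $G$ and project to $\lambda$. By Lusin's Theorem, for every $\epsilon>0$ there is a compact subset of $G$ which has mass at least $1-\epsilon$ for all of them. Hence any weak limit is an interior measure carried by $G$, with nonpositive integral. Take a suitable ergodic component.\qed\medskip

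{\bf Proof of Theorem \ref{neg} (conclusion).} We must show that $\sigma_0=\sigma_1$ almost everywhere. If not, then $\sigma_0<\sigma_1$ almost everywhere by ergodicity, and Lemma \ref{gap} gives a measure $\mu$. Since $\mu$ is ergodic, either $t<\sigma_1(x)$ holds $\mu$-almost everywhere, or $t>\sigma_0(x)$ does. By symmetry, assume the former.

Let $(X_n,S_n)$ be the stationary backward orbit of $\mu$. By the Ergodic Theorem, the sum in the definition of regularity equals $(n-i)\int\log\varphi'\,d\mu+o(n)$, uniformly in $i\le n$. So almost surely the orbit is $A$-regular for some $A$.

Choose $x'$ independently with law $\lambda$, and let $X_n'=j_n\cdots j_1x'$. Both $X_n$ and $X_n'$ have law $\lambda$, and $d(X_n,X_n')\le k^{-n}$. By Lusin's Theorem, $\sigma_1(X_n')-\sigma_1(X_n)\to0$ in probability. On the other hand, $\sigma_1(X_n)-S_n$ is positive and its law does not depend on $n$. Therefore the probability that $\sigma_1(X_n')>S_n$ tends to $1$.

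By Fubini's Theorem we can now fix one $A$-regular orbit such that, for almost every $x'$, we have $\sigma_1(X_n')>S_n$ for some $n$. Let $K$ be as in Lemma A.1. The backward orbit of $(x',S_0-K)$ with the same digits then satisfies $S_n'<S_n<\sigma_1(X_n')$ for this $n$. Applying $F^n$, we get $\sigma_1(x')>S_0-K$ for almost every $x'$. This contradicts Lemma \ref{unb}.\qed

\section{Positive Exponents.}

\begin{theo}\label{pos}
Assume Hypothesis \ref{cross}, and let $\Ly(\A_1)>0$ and $\Ly(\A_0)\ge0$. There is a measure $\nu$ such that $e_n(x,y)\to\nu$ for almost every $x$ and all $0<y<1$. If $\Ly(\A_0)>0$, then $\nu$ is the unique interior measure. If $\Ly(\A_0)=0$, then $\nu=\lambda_0$.
\end{theo}

{\bf Proof.} Let $E$ be the event that the walk converges to a boundary with positive exponent. Near such a boundary, $\bP_z(E)\ge1/2$ by Lemma B.1(b). On any bounded range of heights, $\bP_z(E)$ is bounded below by crossing. From near a neutral boundary the walk almost surely returns to a fixed bounded range, by Lemma B.2. Thus $\inf_z\bP_z(E)>0$. By L\'evy's zero-one law, $\bP_{Z_n}(E)$ converges almost surely to the indicator of $E$. Hence $\bP_z(E)=1$ for all $z$.

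Apply this to all rational starting heights, and use monotonicity. For almost every choice of $X_0$ and of the digits, we obtain a threshold $\varsigma\in[-\infty,\infty]$ such that $S_n\to-\infty$ when $S_0<\varsigma$, and $S_n\to+\infty$ when $S_0>\varsigma$. If $\A_0$ is neutral, then $\varsigma=-\infty$.

The stationary backward orbit of an interior measure is recurrent, so it must have $S_0=\varsigma$. Hence there is at most one interior measure, and there is none if $\A_0$ is neutral. By Lemma B.1(c), the limits of $e_n(x,y)$ give no mass to a boundary with positive exponent. In each case only one limit remains possible.\qed

\begin{rem}
A sign condition on the Schwarzian does not imply crossing, nor conversely. Thus Theorems \ref{neg} and \ref{pos} complement the corresponding theorems of \cite[\S3, \S5]{BM}, rather than containing them. The theorem of the next section does contain that of \cite[\S6]{BM}.
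\end{rem}

\section{Zero Exponents.}

In this section both boundaries are neutral. \emph{Skew Brownian motion} with parameter $0<\theta<1$ is obtained from reflected Brownian motion by giving each excursion, independently, a positive sign with probability $\theta$. Write $P^\theta_\xi$ for its law starting at $\xi$. We use three classical facts, for which see \cite{HS,Le}.

\begin{itemize}
\item[(S1)] Let $a=1-\theta$ on $(0,\infty)$ and $a=\theta$ on $(-\infty,0]$. A continuous process $B$ is a skew Brownian motion with parameter $\theta$ if $Y=(1-\theta)B^+-\theta B^-$ is a local martingale with $d\langle Y\rangle=a(Y)^2ds$.
\item[(S2)] The transition density from $\xi$ to $\zeta$ is $p_s(\zeta-\xi)+(2\theta-1)\,{\rm sgn}(\zeta)\,p_s(|\xi|+|\zeta|)$, where $p_s$ is the Gaussian density of variance $s$.
\item[(S3)] Under $P_0^\theta$, the time spent in $(0,\infty)$ up to time $1$ has Lamperti's law \cite{La}, whose distribution function is the right side of (\ref{lamp}) below.
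\end{itemize}

Let $t_i=\varphi^i_x(t_0)$, and fix any $N\ge0$. As in \cite{BM}, let $a_n$, $b_n$ and $c_n$ count the indices $1\le i\le n$ with $t_i>N$, with $|t_i|\le N$, and with $t_i<-N$ respectively.

\begin{theo}\label{main}
If both boundaries are neutral, the following conditions are equivalent.

{\rm(i)} Hypothesis \ref{cross} holds.

{\rm(ii)} There is a $\theta\in(0,1)$ such that, for every $t_0$ and for $x$ of law $\lambda$, the polygonal paths $s\mapsto U(t_{ns})/\sqrt n$ converge in law in $C[0,\infty)$ to $P^\theta_0$.

\noindent When they hold, we have for every $t_0$ and every $0<u<1$
\begin{equation}\label{lamp}
\lim_{n\to\infty}\lambda\{a_n/n\le u\}=\frac2\pi\arctan\Big(\frac{1-\theta}{\theta}\sqrt{\frac u{1-u}}\,\Big).
\end{equation}
Moreover, for almost every $x$ and for all $t_0$ simultaneously,
$$b_n/n\to0,\qquad\liminf a_n/n=0,\qquad\limsup a_n/n=1,$$
and the set of limits of the empirical measures is the entire segment $\{u\lambda_1+(1-u)\lambda_0:0\le u\le1\}$.
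\end{theo}

{\bf Outline of the Proof.} The main work is to show that (i) implies (ii).
\begin{itemize}
\item We show that the probability that the backward walk leaves $(-L,L)$ at the top is a piecewise linear function of the starting height, up to an error $O(1/L)$.
\item Letting $L\to\infty$ gives a piecewise linear function of $S_n$ which is a martingale up to a bounded error. Its two slopes determine $\theta$.
\item This identifies the scaling limit of the backward walk as skew Brownian motion with parameter $1-\theta$.
\item Duality transfers the limit to forward orbits, and changes $1-\theta$ to $\theta$.
\end{itemize}

Assume (i) in the next three lemmas. Take $R_0$ from Lemma B.2, valid for both boundaries, and call $\Omega\times[-R_0,R_0]$ the \emph{middle}. By Lemma B.2 the walk visits the middle infinitely often. By crossing, it is therefore almost surely unbounded both above and below.

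Let $h_L(z)$ be the probability that the walk from $z$ reaches $[L,\infty)$ before $(-\infty,-L]$. For $0\le m\le1$ put
$$\psi_m(t)=(1-m)\,t^+-m\,t^-,\qquad\text{where }t^\pm=\max(\pm t,0).$$

\begin{lem}\label{exit}
For all large $L$ there is an $m_L\in[0,1]$ such that
$$\big|h_L(x,t)-m_L-\psi_{m_L}(t)/L\big|\le C/L\qquad\text{for all $x$ and all }|t|\le L,$$
with $C$ independent of $L$.
\end{lem}

{\bf Proof.} Write $h=h_L$. Let $m=m_L$ and $m+\Delta$ be the infimum and supremum of $h$ on the middle. Put $\Lambda(t)=m+\psi_m(t)/L$, a nondecreasing function with Lipschitz constant at most $1/L$. We first claim that
\begin{equation}\label{star}
-C/L\le h(x,t)-\Lambda(t)\le\Delta+C/L\qquad\text{for }|t|\le L+J .
\end{equation}
This is clear in the middle and for $|t|\ge L$. For $R_0<t<L$, stop the walk when it leaves $(R_0,L)$. It leaves at the top with probability $\pi=t/L+O(1/L)$, and otherwise lands in the middle. Thus $h=\pi+(1-\pi)\bar h$ with $m\le\bar h\le m+\Delta$, and
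$$h-\Lambda=(1-\pi)(\bar h-m)+(1-m)(\pi-t/L).$$
For $-L<t<-R_0$ we get in the same way $h=(1-\pi)\bar h$ with $\pi=|t|/L+O(1/L)$, and $h-\Lambda=(1-\pi)(\bar h-m)+m(|t|/L-\pi)$. This proves (\ref{star}). It remains to show that $\Delta=O(1/L)$.

{\it There is an $A$ such that the walk from any point is $A$-regular with probability at least $1/2$.} To see this, choose $R$ so that $|\log\varphi'|\le\eta/2$ outside $[-R,R]$. The sums in the definition of regularity are then at most $\eta n/2+CN_n(R)$. So the walk is $A$-regular provided that $CN_{2^i}(R)\le A+\eta2^{i-2}$ for all $i\ge0$. By Lemma B.3 and Markov's inequality, this fails with probability at most
$$\sum_{i\ge0}\frac{C'\,2^{i/2}}{A+\eta2^{i-2}},$$
which tends to zero as $A\to\infty$. Fix such an $A$, and let $K$ be given by Lemma A.1.

Now let $z'$ lie in the middle, and let $z$ have height in $[R_0+K,L)$. Run the walks $Z_n$ and $Z_n'$ from these points with the same digits. Stop at the first time $\tau$ when either $S_\tau\le S'_\tau$, or one of the walks has left $(-L,L)$. Then
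$$h(z)-h(z')=\bE\big[h(Z_\tau)-h(Z_\tau')\big].$$
If $S_\tau>S_\tau'$, then $h(Z_\tau)=1$ or $h(Z'_\tau)=0$, so the difference inside the brackets is nonnegative. The other case has probability at most $1/2$, by Lemma A.1. In that case $S_\tau\ge S_\tau'-2J$, so (\ref{star}) bounds the difference below by $-\Delta-C/L$. Taking the supremum over $z'$, we obtain
\begin{equation}\label{high}
h(z)\ge m+\Delta/2-C/L\qquad\text{at all heights in }[R_0+K,L).
\end{equation}

Finally, choose $\ell$ so that the walk from any point $z_0$ of the middle reaches height $R_0+K$ within $\ell$ steps with probability at least $k^{-\ell}$. Stop it when it does so, or else at time $\ell$. The stopped height is bounded independently of $L$, so there $h\ge m-C/L$ by (\ref{star}). Together with (\ref{high}), this gives
$$h(z_0)\ge m+k^{-\ell}\Delta/2-C/L .$$
Taking the infimum over $z_0$ yields $\Delta\le C/L$.\qed

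\begin{lem}\label{mart}
There are $m\in(0,1)$ and $C$ such that
\begin{equation}\label{am}
|\bE_z\psi_m(S_\tau)-\psi_m(S_0)|\le C
\end{equation}
for every $z$ and every bounded stopping time $\tau$.
\end{lem}

{\bf Proof.} Let $m$ be a limit point of the $m_L$ as $L\to\infty$. Given $z$ and $\tau$, the walk cannot leave $(-L,L)$ by time $\tau$ if $L$ is large, so $\bE_zh_L(Z_\tau)=h_L(z)$. Multiply by $L$, apply Lemma \ref{exit}, and pass to the limit. This gives (\ref{am}).

If $m=0$, then $\psi_m(t)=t^+$. By (\ref{am}), the walk from height $0$ would then reach height $L$ with probability at most $C/L$. But it does so almost surely. Hence $m>0$, and similarly $m<1$.\qed\medskip

Given any $m\in(0,1)$ for which (\ref{am}) holds, define
\begin{equation}\label{theta}
\theta=\frac{(1-m)\kappa_1}{(1-m)\kappa_1+m\kappa_0}.
\end{equation}
Then $\psi_m$ is a positive multiple of $\theta U^+-(1-\theta)U^-$.

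\begin{lem}\label{back}
Let $z_n$ be any sequence of points whose normalized heights, divided by $\sqrt n$, converge to $\xi$. Under $\bP_{z_n}$, the polygonal paths $s\mapsto U(S_{ns})/\sqrt n$ converge in law to $P^{1-\theta}_\xi$.
\end{lem}

{\bf Proof.} The paths are tight by Lemma B.4. Let $B$ be a limit in law, so that $B_0=\xi$. Consider times $i\le i'\le s_0n$, with $s_0$ fixed. By (\ref{am}) and the Markov property, the conditional mean of $\psi_m(S_{i'})-\psi_m(S_i)$, given the walk up to time $i$, is $O(1)$. By Lemma B.2, the conditional mean of $V(Z_{i'})-V(Z_i)-(i'-i)$ is bounded by a constant times that of $\sum_{i\le j<i'}e^{-\beta|S_j|/2}$. By Lemma B.3, the latter is at most $C_R\sqrt{s_0n}+s_0ne^{-\beta R/2}$ for every $R$. It is therefore $o(n)$, uniformly.

Divide these two estimates by $\sqrt n$ and by $n$ respectively. The $L^4$ bound of Lemma B.4 allows us to pass to the limit, and shows that
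$$Y=\theta B^+-(1-\theta)B^-\qquad\text{and}\qquad B_s^2-s$$
are martingales. Let $a=\theta$ on $(0,\infty)$ and $a=1-\theta$ on $(-\infty,0]$. Then $B^2=Y^2/a(Y)^2$ is a $C^1$ function of $Y$ with piecewise constant second derivative. By the It\^o--Tanaka formula,
$$B_s^2-\int_0^sa(Y)^{-2}\,d\langle Y\rangle$$
is a local martingale. Hence this integral equals $s$, and $d\langle Y\rangle=a(Y)^2ds$. By (S1), the law of $B$ is $P^{1-\theta}_\xi$.\qed\medskip

{\bf Proof that (i) implies (ii).} The forward paths are tight by Lemma B.4, so we need only find their finite dimensional limits. Integrating (S2), with $\Phi$ the normal distribution function, gives
\begin{equation}\label{sd}
P^\theta_\xi(B_s>\zeta)=\Phi\Big(\frac{\xi-\zeta}{\sqrt s}\Big)+(2\theta-1)\,\Phi\Big(-\frac{|\xi|+|\zeta|}{\sqrt s}\Big)=P^{1-\theta}_\zeta(B_s<\xi).
\end{equation}

Fix times $0=s_0<s_1<\dots<s_r$ and real levels $\zeta_1,\dots,\zeta_r$. Put $\zeta_0=-\infty$, $n_i=\lfloor ns_i\rfloor$ and $H_i=U^{-1}(\zeta_i\sqrt n)$. Define heights $\Theta_i$ by downward induction, with $\Theta_r=H_r$ and
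$$\Theta_{i-1}=\max\Big(H_{i-1},\ \big(\varphi^{\,n_i-n_{i-1}}_{T^{n_{i-1}}x}\big)^{-1}(\Theta_i)\Big).$$
By monotonicity, the event that $t_{n_i}>H_i$ for all $1\le i\le r$ is exactly the event $\Theta_0<t_0$.

Read backward from time $n_r$, the $\Theta_i$ arise by running the backward walk and raising it to height $H_i$ at time $n_i$ if it is lower. Lemma \ref{back} allows arbitrary base points, so it can be applied to each stretch in turn. It shows that $U(\Theta_i)/\sqrt n$ converges in law to $\Xi_i$, defined as follows: $\Xi_r=\zeta_r$, and $\Xi_{i-1}$ is the maximum of $\zeta_{i-1}$ and the position, after time $s_i-s_{i-1}$, of a skew Brownian motion with parameter $1-\theta$ started at $\Xi_i$. We claim that
$$\bP(\Xi_i<\xi)=P^\theta_\xi\big(B_{s_j-s_i}>\zeta_j\ \text{ for all }i\le j\le r\big).$$
This is clear for $i=r$. For $\xi>\zeta_{i-1}$, equation (\ref{sd}) shows that $\bP(\Xi_{i-1}<\xi)$ is the probability that $\Xi_i<B_{s_i-s_{i-1}}$, where $B$ has law $P^\theta_\xi$ and is independent of $\Xi_i$. The claim for $i-1$ then follows from the Markov property.

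Since $\Xi_0$ has no atoms and $U(t_0)/\sqrt n\to0$, we conclude that
$$\lambda\{U(t_{n_i})>\zeta_i\sqrt n\ \text{ for }1\le i\le r\}\ \longrightarrow\ \bP(\Xi_0<0)=P_0^\theta(B_{s_i}>\zeta_i\ \text{ for }1\le i\le r).$$
This proves (ii).\qed\medskip

From now on assume only (ii). Note that it gives
\begin{equation}\label{one}
\lambda\{x:\varphi^n_x(t)>a\}\to\theta\qquad\text{for all real $t$ and $a$}.
\end{equation}

\begin{lem}\label{none}
If {\rm(ii)} holds, there is no interior measure.
\end{lem}

{\bf Proof.} Suppose that $(x,\tau)$ is distributed according to an interior measure. Given $\epsilon>0$, choose $t$ so that $|\tau|<t$ with probability at least $1-\epsilon$. By invariance, $\varphi^n_x(t)>\varphi^n_x(\tau)>-t$ with probability at least $1-2\epsilon$ for every $n$. Then (\ref{one}) forces $\theta=1$, which is excluded.\qed\medskip

{\bf Proof that (ii) implies (i).} Choose $X_0$ with law $\lambda$, and choose the digits at random. Almost surely the $X_n$ are equidistributed for $\lambda$. Whenever they are,
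$$\sup_{S_0\in\R}\ \frac1n\sum_{j=1}^n|\log\varphi'_{X_j}(S_j)|\longrightarrow0 .$$
For otherwise a sequence of these orbit segments would produce an invariant measure, projecting to $\lambda$, for which $|\log\varphi'|$ has positive integral. Since this function vanishes on the boundary, that would contradict Lemma \ref{none}. Hence there is an $A$ such that, with probability at least $1-\theta/2$, the backward orbit is $A$-regular for all $S_0$ at once.

Suppose that all iterated preimages of some point $(x',t')$ lie above height $a$. Take $K$ from Lemma A.1, and let $S_0=t'+K$. On the event just described, the walk stays above a backward orbit of $(x',t')$, and hence above $a$. By (\ref{dual}),
$$\lambda\{x:\varphi^n_x(a)>t'+K\}\le\theta/2\qquad\text{for all }n.$$
This contradicts (\ref{one}), so the preimages accumulate on $\A_0$. The argument for $\A_1$ is symmetric.\qed\medskip

{\bf Proof of Theorem \ref{main} (conclusion).} Skew Brownian motion spends zero time at the origin. Thus (\ref{lamp}) follows from (ii), (S3) and the continuous mapping theorem.

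For the almost sure statements we follow \cite[\S6]{BM}, with monotonicity taking the place of the Hewitt--Savage law. For $0<\epsilon<1$, let $E_t$ be the set of $x$ for which the orbit of $(x,t)$ has $\limsup a_n/n\ge1-\epsilon$. By (\ref{lamp}) and Fatou's Lemma, $\lambda(E_t)$ has a positive lower bound independent of $t$. The sets $E_t$ decrease as $t\to-\infty$, so $E=\bigcap_tE_t$ has positive measure. The upper limit is constant along orbits, and each $\varphi_x$ is onto, so $T^{-1}E=E$. Hence $\lambda(E)=1$.

Thus for almost every $x$ and all $t_0$ we have $\limsup a_n/n=1$. Symmetrically $\limsup c_n/n=1$, and so $\liminf a_n/n=0$. By Lemma \ref{none}, every limit of $e_n$ is a combination of $\lambda_0$ and $\lambda_1$. Therefore $b_n/n\to0$, and
$$e_n-\frac{a_n}n\,\lambda_1-\Big(1-\frac{a_n}n\Big)\lambda_0\longrightarrow0$$
weakly. Consecutive values of $a_n/n$ differ by at most $1/n$, so they accumulate at every point of $[0,1]$.\qed

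\begin{ex}[Zero Schwarzian]
Let $\varphi_x(t)=t+p(x)$, where $p$ is H\"older with mean zero and has nonzero sum on some periodic orbit. Every step function allowed in \cite[\S6]{BM} is of this kind. By Lemma B.2, a walk starting high enough can go arbitrarily high, and one starting low enough can go arbitrarily low. Since $F$ commutes with vertical translations, Hypothesis \ref{cross} follows. Here $\kappa_0=\kappa_1$, and $S_n$ is a martingale up to a bounded term (Appendix B), so (\ref{am}) holds with $m=1/2$. Thus $\theta=1/2$, and (\ref{lamp}) is the classical arcsine law. This recovers the theorem of \cite[\S6]{BM} and its conjectured extension, proved in \cite{BC}.
\end{ex}

\begin{ex}[Every parameter occurs]
Let $k=3$ and $x\in\R/\Z$. Choose a smooth positive function $\alpha(t)$ with $|\alpha'|<1$, equal to a constant $\alpha_0$ near $-\infty$ and to a constant $\alpha_1$ near $+\infty$. Define $F$ by
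$$g_x(t)=t+\alpha(t)\cos2\pi x .$$
Near each boundary the fiber maps are fractional linear in $y$, so $F$ is $C^\infty$ on the closed cylinder. We have $q_0=-\alpha_0\cos2\pi x$ and $q_1=\alpha_1\cos2\pi x$. Both boundaries are therefore neutral and nondegenerate, with $\kappa_\iota=\alpha_\iota/\sqrt2$. Lemma \ref{crit} applies to the fibers over $0$ and $1/2$.

As in the example of \cite[\S5]{BM}, the cosines cancel when summed over the preimages of a point. Hence $S_n$ is a martingale, we may take $m=1/2$, and (\ref{theta}) gives
$$\theta=\frac{\alpha_1}{\alpha_0+\alpha_1}.$$
By (\ref{one}), $\theta$ is unchanged by any topological conjugacy which maps each fiber increasingly onto itself. So if $\alpha_0\ne\alpha_1$, no such change of coordinates turns $F$ into one of the maps of the previous example.
\end{ex}

\section*{Appendix A: Comparing Backward Orbits.}

{\bf Proof of Lemma A.1.} We treat the case $S_0'\ge S_0+K$; the other is symmetric. By uniform continuity, choose $0<\delta_0\le1$ so that each $\log g_x'$ varies by at most $\eta$ on intervals of length $\delta_0$. Put
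$$\chi_n=\log\varphi'_{X_n}(S_n)=-\log g'_{X_n}(S_{n-1}),\qquad\delta_n=\min\big(\delta_0,\ \delta_{n-1}e^{-\chi_n-2\eta}\big).$$
By regularity,
$$\delta_n=\delta_0\min_{0\le i\le n}\exp\Big(-\sum_{j=i+1}^n(\chi_j+2\eta)\Big)\ge\delta_0e^{-A-3\eta n}.$$
We show that $S_n'\ge S_n+\delta_n$ for all $n$.

Suppose this holds for $n-1$. Since $d(X_n,X_n')^\beta\le k^{-\beta n}=e^{-4\eta n}$, we have
\begin{align*}
S_n'&\ge g_{X_n}(S_{n-1}+\delta_{n-1})-Ce^{-4\eta n}\\
&\ge S_n+\delta_{n-1}e^{-\chi_n-\eta}-Ce^{-4\eta n}\ \ge\ S_n+e^\eta\delta_n-Ce^{-4\eta n}.
\end{align*}
The induction step therefore succeeds as soon as $(e^\eta-1)\delta_0e^{-A-3\eta n}\ge Ce^{-4\eta n}$. This holds for all $n$ greater than some $n_0$ depending only on $A$. Take $K=2Jn_0+1$. Then for $n\le n_0$ we have directly $S_n'-S_n\ge K-2Jn\ge1\ge\delta_n$.\qed

\section*{Appendix B: Near the Boundary.}

Write $q=q_\iota$. By (\ref{e2}), on the side of $\A_\iota$ and for $|t|>J$, a forward step from $(x,t)$ changes $|t|$ by $-q(x)$, and a backward step to a point over $x'$ changes it by $q(x')$. In both cases the error is $O(e^{-\beta|t|})$.\medskip

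{\bf Proof of Lemma B.1.} Put $\epsilon=\frac12|\int q\,d\lambda|$, and enlarge $R\ge J$ so that these errors are at most $\epsilon$ beyond $R$.

(a) (Compare \cite[Lemma A.1]{BM}.) For almost every $x$, the sums $\sum_{j<n}(-q(T^jx)-\epsilon)$ tend to $+\infty$, and so are bounded below. An orbit which starts far enough out therefore stays beyond $R$ and converges to $\A_\iota$.

(b) If $X_0$ has law $\lambda$, the sums $\sum_{j=1}^n(q(X_j)-\epsilon)$ tend to $+\infty$ almost surely. Changing $X_0$ while keeping the digits alters them by a bounded amount, since $q$ is H\"older. So there is a constant $M$ such that, for every $X_0$, with probability at least $1/2$ they stay above $-M$ and tend to $+\infty$. It suffices to start beyond $R+M$.

(c) Let $d_n=(|t_n|-R)^+$ when $t_n$ is on the side of $\A_\iota$, and $d_n=0$ otherwise. Then $d_{n+1}\le\max(d_n+\epsilon-q(T^nx),\,J)$. Extend $x=x_0$ to a two-sided orbit $(x_j)$ in the natural extension of $(T,\lambda)$. By induction,
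$$d_n\le\max\Big(d_0+\sum_{j=0}^{n-1}(\epsilon-q(x_j)),\ J+W_n\Big),\qquad W_n=\sup_{i\ge0}\sum_{j=n-i}^{n-1}(\epsilon-q(x_j)).$$
Almost surely the first term tends to $-\infty$, while $W_n$ is a finite, stationary, ergodic sequence. Hence the upper frequency of the times with $d_n>J+M$ is at most the probability that $W_0>M$, whatever $d_0$ may be. This probability tends to zero as $M\to\infty$.\qed\medskip

{\bf Proof of Lemma B.2.} We use Gordin's martingale decomposition \cite{Gor}, together with test functions of a kind standard for random walks with vanishing drift. Let $\cL v(x)=\frac1k\sum_jv(jx)$. If $v$ is $\beta$-H\"older with mean zero, then $\cL^nv$ is $O(k^{-\beta n})$ in the H\"older norm. For a neutral boundary, put
$$u=\sum_{n\ge1}\cL^nq,\qquad D=q+u-u\circ T .$$
Then $\cL D=0$. So the $D(X_n)$ are bounded martingale differences, whose sums differ from those of the $q(X_n)$ by a bounded amount. It follows that $\kappa^2=\kappa_\iota^2=\int D^2d\lambda$. If this were zero, then $D$ would vanish identically, and $q$ would sum to zero on every periodic orbit. Thus $\kappa>0$. Put
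$$w=\sum_{n\ge0}\cL^n\big(\cL(D^2)-\kappa^2\big),\qquad\text{so that}\qquad\cL(D^2)+\cL w-w=\kappa^2 .$$

Let $r=|t|+u(x)$. Far out on the side of $\A_\iota$, a backward step to a point over $x'$ changes $r$ by $D(x')+O(e^{-\beta|t|})$. For a smooth function $G$, define
$$\widehat G(x,t)=G(r)+\tfrac12G''(r)\,w(x).$$
Taylor's formula, together with $\cL D=0$ and the identity for $w$, gives
$$Q\widehat G-\widehat G=\tfrac12\kappa^2G''(r)+O\big(|G'''|+e^{-\beta|t|}(|G'|+|G''|)\big),$$
where the derivatives in the error term are maximized over a bounded neighborhood of $r$.

Taking $G=r^2/\kappa^2$ gives $Q\widehat G-\widehat G=1+O(e^{-\beta|t|/2})$. For large $R_0$ this is at least $1/2$ beyond $R_0$, so the exit time $\tau$ from $(R,L)$ has finite mean. If both boundaries are neutral, let $V$ be this function $\widehat G$ on each side, formed with the data of that side. It is bounded on bounded ranges of heights, so the stated estimates hold everywhere.

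Taking $G=r\pm1/r$ gives $\widehat G=|t|+O(1)$ and $Q\widehat G-\widehat G=\pm\kappa^2r^{-3}+O(r^{-4})$. For large $R_0$ we thus have a submartingale and a supermartingale up to time $\tau$, both within a constant of $|S_n|$. For the upper boundary, optional stopping gives $\bE_zS_\tau=t+O(1)$. On the other hand $\bE_zS_\tau=R+(L-R)\pi+O(1)$, since steps are bounded. This proves the estimate for $\pi$. Letting $L\to\infty$ shows that the walk reaches a height $\le R$ almost surely.\qed\medskip

{\bf Proof of Lemma B.3.} Say $\Ly(\A_1)\ge0$. We may assume that $R$ is large. It suffices to find $\ell$ and $c>0$ such that, from any height in $[-R,R]$, the walk avoids $[-R,R]$ at all times in $[\ell,n]$ with probability at least $c/\sqrt n$. For then the strong Markov property bounds $N_n(R)$ by $\ell$ times a geometric random variable of mean $\sqrt n/c$.

If $\Ly(\A_1)>0$, the required estimate follows from crossing and Lemma B.1(b). If $\A_1$ is neutral, let $C$ be the constant of Lemma B.2, and put $L=M\sqrt n$ with $M$ large. By crossing, the walk passes above $R+C+1$ within $\ell$ steps with probability at least $k^{-\ell}$. By Lemma B.2, it then reaches $L$ before returning to $[-R,R]$ with probability at least $1/L$. During the next $n$ steps, as long as it stays above $L/2$, its displacement equals the martingale $\sum D(X_j)$ up to an error $O(1+ne^{-\beta L/2})$. By Doob's inequality, if $M$ is large it stays above $L/2>R$ for all these steps with probability at least $1/2$.\qed\medskip

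{\bf Proof of Lemma B.4.} Let $\Sigma^\iota_j$ be the partial sums of $q_\iota$ along the base orbit. For the backward walk, the martingale decomposition and Burkholder's inequality give
$$\bE|\Sigma^\iota_{i'}-\Sigma^\iota_i|^4\le C(i'-i)^2,$$
uniformly in the starting point. By time reversal the same bound holds for the forward orbit. Kolmogorov's criterion then gives both assertions of the lemma for the paths $\Sigma^\iota_{ns}/\sqrt n$.

Now let $R=J+\beta^{-1}\log n$, and consider times $i<i'\le s_0n$. While the orbit avoids $[-R,R]$, it stays on one side, and by (\ref{e2}) it follows $\pm\Sigma^\iota$ with total error $O(s_0ne^{-\beta R})=O(1)$. Split the time interval $[i,i']$ at the first and last visits to $[-R,R]$, if there are any. This gives
$$|t_{i'}-t_i|\le2\max_{\iota}\ \max_{i\le j\le j'\le i'}|\Sigma^\iota_{j'}-\Sigma^\iota_j|+2R+O(1).$$
Since $R=o(\sqrt n)$, both assertions pass to the heights.\qed

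\end{document}
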